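\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}

\def\dual{{\vee}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\cH{{\mathcal H}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\sign}{sign}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Stringy cohomology spaces without hard Lefschetz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Borisov's theorem which calculates the stringy
cohomology spaces of dual reflexive Gorenstein cones and equips them with a flat
connection. One degree estimate, on one of the two cones, handles both the double
Koszul complex and its GKZ modification. The estimate rests on the degree bounds for
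intersection cohomology of a cone, which are usually derived from the hard Lefschetz
theorem. We prove them by linear algebra, by cutting a simplicial cone into pieces
and keeping track of a signature.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Mirror Calabi-Yau varieties that come from toric geometry are usually singular, and
the numbers exchanged by mirror symmetry are their stringy Hodge numbers
\cite{BD,BB}. Vector spaces of these dimensions were proposed by Borisov and
Mavlyutov \cite{BM}, together with a Koszul type complex meant to calculate them.
Borisov \cite{B} proved that it does. He also deformed the differential so that the
cohomology acquires a flat connection of hypergeometric origin. These are statements
of commutative algebra, but their proof goes through the hard Lefschetz theorem for
intersection cohomology. Our goal is an elementary proof.

We first fix the notation. Let $M$ and $N$ be dual lattices of rank $r$, and let
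$K\subset M_\RR$ and $K^\dual\subset N_\RR$ be dual reflexive Gorenstein cones. Thus
each cone is generated by its lattice points of degree one, the degrees being
$m\cdot\deg^\dual$ and $\deg\cdot\,n$ for certain $\deg^\dual\in N$ and $\deg\in M$.
Call these sets of points $\Delta$ and $\Delta^\dual$, and fix functions
$f:\Delta\to\CC$ and $g:\Delta^\dual\to\CC$. A face $\theta$ of $K$ has relative
interior $\theta^\circ$ and dual face $\theta^*=K^\dual\cap\theta^\perp$, of dimension
$r-\dim\theta$. We write $\CC[\theta]$ and $\CC[\theta^\circ]$ for the spans of the
monomials $[c]$, where $c$ is a lattice point of $\theta$ or $\theta^\circ$.

For any cone $\theta$, let $S_\theta$ be the ring of polynomial functions on its span.
For an $S_\theta$-module $A$, let $\overline A$ be its quotient by the action of the
linear functions. If $\theta$ is a face of $K$, then $\CC[\theta]$ is a graded
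$S_\theta$-module, on which $x\in N_\CC$ acts by
$$
x\,[c]=\sum_{m\in\Delta\cap\theta}f(m)(m\cdot x)[c+m].
$$
For a face $\sigma$ of $K^\dual$ and $\hbar\in\{0,1\}$, we let $y\in M_\CC$ act on
$\CC[\sigma]$ by
\begin{equation}\label{yaction}
y\,[c]=\sum_{n\in\Delta^\dual\cap\sigma}g(n)(y\cdot n)[c+n]+\hbar\,(y\cdot c)[c].
\end{equation}
These operators commute, and we call the resulting $S_\sigma$-module
$\CC[\sigma]_\hbar$. The functions $f$ and $g$ are \emph{nondegenerate} if
$\overline{\CC[K]}$ and $\overline{\CC[K^\dual]_0}$, respectively, have finite
dimension. Put
$$
R_1(f,\theta)={\rm Im}\big(\overline{\CC[\theta^\circ]}\to\overline{\CC[\theta]}\big),
\qquad
R_1^\hbar(g,\sigma)={\rm Im}\big(\overline{\CC[\sigma^\circ]_\hbar}\to
\overline{\CC[\sigma]_\hbar}\big).
$$
In \cite{B} the second space is called $R_1(g,\sigma)$ if $\hbar=0$ and
$\widehat{R_1(g,\sigma)}$ if $\hbar=1$.

Let $\CC[(K\oplus K^\dual)_0]$ be obtained from $\CC[K\oplus K^\dual]$ by setting
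$[m\oplus n]=0$ whenever $m\cdot n>0$. The space
$V=\CC[(K\oplus K^\dual)_0]\otimes\Lambda^*N_\CC$ has the differential
\begin{align*}
d_\hbar([m\oplus n]\otimes P)={}&\sum_{m'\in\Delta}f(m')[(m+m')\oplus n]\otimes\iota_{m'}P\\
&+\sum_{n'\in\Delta^\dual}g(n')[m\oplus(n+n')]\otimes(n'\wedge P)\\
&+\hbar\,[m\oplus n]\otimes(n\wedge P),
\end{align*}
where $\iota$ is contraction. It has degree one for the grading by
$2\,m\cdot\deg^\dual+\deg(P)$. The complex of \cite{BM} is $(V,d_0)$. The cohomology
of $(V,d_1)$ is by definition the stringy cohomology $B$-space $H_B(X_f,X_g^\dual)$,
and the $A$-space is obtained by exchanging the two cones. We prove the following two
statements, which together are Theorems 3.1 and 4.7 of \cite{B}.

\medskip\noindent
{\bf Theorem \ref{main}.}
Let $f$ and $g$ be nondegenerate and $\hbar\in\{0,1\}$. There is a natural graded
isomorphism
$$
H(V,d_\hbar)\cong\bigoplus_{\{0\}\subseteq\theta\subseteq K}
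R_1(f,\theta)\otimes R_1^\hbar(g,\theta^*)\otimes\Lambda^{\dim\theta^*}(\CC\theta^*).
$$

\medskip\noindent
{\bf Theorem \ref{flat}.}
Let $f$ be nondegenerate. As $g$ runs over the nondegenerate functions, the spaces
$H_B(X_f,X_g^\dual)$ form a vector bundle, on which the operators
$\partial/\partial g(n)+[n]$, $n\in\Delta^\dual$, induce a flat connection.

\medskip
The proof in \cite{B} decomposes the semigroup rings of both cones into the minimal
sheaves of \cite{BBFK,BL}. It then proves a vanishing theorem for products of such
sheaves, using degree bounds that come from Karu's hard Lefschetz theorem \cite{Karu}.
That theorem in turn builds on McMullen's Hodge-Riemann relations \cite{McM}. A
dimension count gives the natural isomorphism for $\hbar=0$, and a comparison theorem
of \cite{BH} carries it over to $\hbar=1$. We know of no other complete proof. The
recent work \cite{Wang} on more general complexes of this kind uses the same
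decomposition.

We simplify the argument in two places. First, we keep the two filtrations of \cite{B}
and the two comparison maps of \cite{BM}, but decompose only the side of $K$. All that
is needed from $K^\dual$ is that certain modules are free. They do not have to be
graded, so the two values of $\hbar$ are treated together, and both the dimension count
and the comparison theorem disappear.

Second, we prove the degree bounds directly, without Lefschetz operators. What
obstructs the bounds for a cone $C$ is the possible degeneracy of one symmetric form.
We obtain $C$ as a piece of a simplicial cone cut by hyperplanes. The form for $C$ is
then a restriction of the corresponding form for the simplicial cone, and a signature
count shows that the latter is definite. To our knowledge this argument is new.

Several of its ingredients have a history. Pure sheaves and Lemma \ref{decompose} are
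from \cite{BBFK,BL}. Our forms are a version of the intersection pairings of
\cite{Brion,BL2,BBFK2}. Splitting off a summand by a local intersection form is the
method of de Cataldo and Migliorini for semismall maps \cite{dCM}. Lemma \ref{cuts} is
due to Tverberg \cite{Tv}, and hyperplane cuts also occur in the proof of the
Hodge-Riemann relations in \cite{BBFK3}. Signatures of fans are derived from the
Hodge-Riemann relations in \cite{LR,SigFans}. In other settings, signatures are
calculated by localization or by evaluation at a real point in
\cite{Panov,Links,Bruhat}.

Beyond basic algebra and convexity, we use two textbook facts without proof.
\begin{itemize}
\item For a rational cone $\theta$, the ring $\CC[\theta]$ and its canonical module
$\CC[\theta^\circ]$ are Cohen-Macaulay of dimension $\dim\theta$
\cite[Theorem 6.3.5]{BrH}.
\item A coherent sheaf with a flat connection on a smooth complex variety is locally
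free \cite[Proposition 8.8]{Katz}.
\end{itemize}

Section \ref{inter} proves the degree bounds. A reader who is content to quote them
from \cite{Karu} may leave that section after Lemma \ref{decompose}. Section
\ref{koszul} contains the proof of Theorem \ref{main}, and Section \ref{gkz} that of
Theorem \ref{flat}. Section \ref{last} collects a few remarks and questions.

\section{Intersection cohomology of a cone by hyperplane cuts}\label{inter}

In this section, cones are pointed polyhedral cones in a Euclidean space, not
necessarily rational. Polynomials have real coefficients, linear functions have degree
one, and bases of graded modules are homogeneous.

A \emph{sheaf} $F$ on a cone $C$ consists of a graded $S_\theta$-module $F(\theta)$ for
each face $\theta$, together with transitive, degree preserving, $S_\theta$-linear
restriction maps $F(\theta)\to F(\rho)$ for $\rho\subseteq\theta$. Let
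$F(\partial\theta)$ be the module of compatible families of elements on the proper
faces of $\theta$, and let $F(\theta^\circ)$ be the kernel of
$F(\theta)\to F(\partial\theta)$. We call $F$ \emph{pure} if all these maps are onto and
all $F(\theta)$ are free of finite rank.

A compatible family of elements of a pure sheaf, given on a subfan, extends to all
faces: one adds the faces in order of dimension. In the same way, a morphism of pure
sheaves given on a subfan extends to $C$, since at each new face one only has to lift
the images of a basis. We use both remarks freely.

\begin{definition}
A pure sheaf $L$ is \emph{small} if $L(0)=\RR$, in degree zero, and for every face
$\theta\neq0$ the module $L(\theta)$ has a basis in degrees $<\frac12\dim\theta$, while
$L(\theta^\circ)$ is free with a basis in degrees $>\frac12\dim\theta$.
\end{definition}

\begin{theorem}\label{key}
Every cone carries a small sheaf.
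\end{theorem}

This is the degree vanishing theorem for the minimal sheaf of \cite{BBFK,BL}; see
\cite[Section 2]{Braden} for its usual derivation from \cite{Karu}. Before proving it,
we explain how it will be used.

For a face $\tau$ of $C$, let $C/\tau$ be the orthogonal projection of $C$ to
$\tau^\perp$. Its faces are the $\theta/\tau$ with $\theta\supseteq\tau$, and
$S_\theta=S_\tau\otimes S_{\theta/\tau}$. A small sheaf $L$ on $C/\tau$ gives a pure
sheaf $L_\tau$ on $C$, with $L_\tau(\theta)=S_\tau\otimes L(\theta/\tau)$ for
$\theta\supseteq\tau$ and $L_\tau(\theta)=0$ otherwise. We have
$L_\tau(\tau)=L_\tau(\tau^\circ)=S_\tau$, and for $\theta\supsetneq\tau$
\begin{equation}\label{bounds}
\begin{array}{l}
L_\tau(\theta)\text{ has a basis in degrees }<\frac12(\dim\theta-\dim\tau),\\[3pt]
L_\tau(\theta^\circ)\text{ has a basis in degrees }>\frac12(\dim\theta-\dim\tau).
\end{array}
\end{equation}

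\begin{lemma}\label{decompose}
Suppose that a small sheaf is given on each $C/\tau$. Then every pure sheaf $F$ on $C$
is a finite direct sum of sheaves $L_\tau$ with shifted gradings. The same holds with
complex coefficients, for the complexifications of the $L_\tau$.
\end{lemma}

\begin{proof}
Let $\tau$ be a minimal face with $F(\tau)\neq0$. After a shift, a basis element of
$F(\tau)$ and the corresponding coordinate give morphisms $L_\tau\to F\to L_\tau$ on the
faces of $\tau$, whose composition $u$ is the identity. Extend both to $C$. If
$\theta\supsetneq\tau$ and $u$ is the identity on the proper faces of $\theta$, then
$u-1$ maps $L_\tau(\theta)$ to $L_\tau(\theta^\circ)$, so it is zero by \eqref{bounds}.
Thus $u=1$ and $L_\tau$ splits off. The complement is pure, and we use induction on the
sum of the ranks.
\end{proof}

We will construct small sheaves together with bilinear forms. For a facet $\rho$ of
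$\theta$, let $t_\rho\in S_\theta$ be the linear function of norm one that vanishes on
$\rho$ and is nonnegative on $\theta$. For a finite set $Q$ of homogeneous elements put
$\chi(Q)=\sum_{q\in Q}(-1)^{\deg q}$. By $\chi$ of a graded free module we mean $\chi$
of a basis.

\begin{definition}
A \emph{polarized sheaf} is a pure sheaf $F$ with symmetric $S_\theta$-bilinear forms
$$
\la\ ,\ \ra_\theta:F(\theta)\times F(\theta)\to
\Big(\prod_{\rho\text{ facet of }\theta}t_\rho\Big)^{-1}S_\theta
$$
of degree $-\dim\theta$, such that the following hold for each face $\theta$.
\begin{itemize}
\item[(P1)] For each facet $\rho$, the restriction of $t_\rho\la a,b\ra_\theta$ to the
span of $\rho$, which we call the \emph{residue}, equals $\la a|_\rho,b|_\rho\ra_\rho$.
\item[(P2)] The Gram matrix of a basis of $F(\theta)$ is invertible over the field of
rational functions, and its inverse is polynomial. In other words, the dual basis lies
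in $F(\theta)$.
\item[(P3)] $F(\theta)$ has a basis in degrees $\leq\frac12\dim\theta$.
\item[(P4)] At the points of $\theta^\circ$, the Gram matrix has signature
$\chi(F(\theta))$.
\end{itemize}
\end{definition}

Here signature means the number of positive minus the number of negative eigenvalues.
By (P2), the Gram matrix is invertible at each point of the connected set
$\theta^\circ$, so it is enough to check (P4) at one point.

By (P1) and nondegeneracy on the facets, an element of $F(\theta)$ lies in
$F(\theta^\circ)$ exactly when it pairs polynomially with all of $F(\theta)$. Hence
\emph{the dual of a basis of $F(\theta)$ is a basis of $F(\theta^\circ)$}. Duality sends
degree $j$ to degree $\dim\theta-j$, so $F(\theta^\circ)$ lives in degrees
$\geq\frac12\dim\theta$. Define
$$
H_\theta(F)=\text{the part of }F(\theta^\circ)\text{ of degree }\tfrac12\dim\theta .
$$
Then $F$ is small if and only if $F(0)=\RR$ and $H_\theta(F)=0$ for all $\theta\neq0$.
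The form on $H_\theta(F)$ takes constant values. We call $H_\theta(F)$ \emph{positive}
if $(-1)^{\deg h}\la h,h\ra_\theta>0$ for all its nonzero elements $h$.

A simplicial cone carries a small polarized sheaf. Indeed, fix generators of its rays.
For the face $\theta$ generated by $v_1,\ldots,v_k$, with corresponding coordinates
$z_1,\ldots,z_k$, take
\begin{equation}\label{simplicial}
F(\theta)=S_\theta,\qquad
\la a,b\ra_\theta=\frac{ab}{{\rm vol}(v_1,\ldots,v_k)\,z_1\cdots z_k},
\end{equation}
where ${\rm vol}$ is the Euclidean volume of the parallelepiped. We will reach all
other cones by two operations, splitting and gluing.

\begin{lemma}\label{split}
Let $F$ be a polarized sheaf on $C$. Suppose that $H=H_\tau(F)$ is positive and that
$C/\tau$ carries a small polarized sheaf $L$. Then $F$ is the orthogonal direct sum of
$H\otimes L_\tau$, with the product forms, and a polarized sheaf $F'$. Moreover,
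$H_\tau(F')=0$ and $H_\theta(F')=H_\theta(F)$ for $\theta\neq\tau$.
\end{lemma}

\begin{proof}
Choose the generator of $L(0)$ to have square one. The sheaf $E=H\otimes L_\tau$, with
the forms
$$
\la h\otimes a,h'\otimes b\ra_\theta=\la h,h'\ra_\tau\la a,b\ra_{\theta/\tau},
$$
is polarized; for (P4) one uses that $H$ is positive. The inclusion
$H\subseteq F(\tau^\circ)$ defines a morphism $E\to F$ on the faces of $\tau$. Extend it
to $C$.

We claim that this morphism preserves the forms. This is clear unless
$\theta\supsetneq\tau$. In that case, take two basis elements of $E(\theta)$ and
subtract their pairing from the pairing of their images. By induction on $\theta$, the
difference has no residues, so it is a polynomial. Its degree is negative by
\eqref{bounds}, so it is zero.

We may therefore view $E$ as a subsheaf of $F$. Let $F'(\theta)$ be the orthogonal
complement of $E(\theta)$. Taking residues shows that $F'$ is a subsheaf. If $(e_j)$ is
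a basis of $E(\theta)$, then the dual basis $(e_j^*)$ lies in
$E(\theta^\circ)\subseteq F(\theta^\circ)$. So the orthogonal projection
$a\mapsto\sum_j\la a,e_j^*\ra_\theta\,e_j$ has polynomial coefficients, and
$F=E\oplus F'$. Purity and (P1)--(P3) pass to $F'$, and so does (P4), because signature
and $\chi$ are additive. Finally, $H_\tau(E)=H$, and $H_\theta(E)=0$ for
$\theta\neq\tau$ by \eqref{bounds}.
\end{proof}

\begin{corollary}\label{positive}
Suppose that $C/\tau$ carries a small polarized sheaf for every face $\tau$, including
$\tau=0$. Then for every polarized sheaf $F$ on $C$, all $H_\tau(F)$ are positive. Any
two small polarized sheaves on $C$ are isometric.
\end{corollary}

\begin{proof}
Let $\tau$ be a minimal face with $F(\tau)\neq0$. Then $F(\tau)=F(\tau^\circ)$, so all
its basis elements have degree $\frac12\dim\tau$, and (P4) says that $H_\tau(F)$ is
positive. Split off $H_\tau(F)\otimes L_\tau$ and repeat. We find that all $H_\tau(F)$
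are positive and that $F$ is the orthogonal sum of the $H_\tau(F)\otimes L_\tau$. If $F$
is small, this sum is a single copy of $L_0$.
\end{proof}

We say that a hyperplane \emph{cuts} a cone if the cone has points strictly on both
sides of it.

\begin{lemma}\label{glue}
Let a hyperplane cut $C$ into cones $C_1$ and $C_2$ with common facet $D$. Let $F_1$ and
$F_2$ be polarized sheaves on $C_1$ and $C_2$ which restrict to the same small polarized
sheaf $L$ on $D$. Then there is a polarized sheaf $F$ on $C$ with $F(0)=\RR$ such that
each $H_{C_i}(F_i)$ embeds isometrically into $H_C(F)$.
\end{lemma}

\begin{proof}
Let $F(\theta)$ consist of the compatible families on those faces of $C_1$ and $C_2$
that lie in $\theta$. Such families extend one face at a time, so
$F(\theta)\to F(\partial\theta)$ is onto. If $\theta\subseteq C_i$, then
$F(\theta)=F_i(\theta)$, we keep its form, and there is nothing to check. Otherwise
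$\theta$ is cut into $\theta_1$ and $\theta_2$ along a cone $\delta\neq0$, and
$$
F(\theta)=\{(a_1,a_2)\in F_1(\theta_1)\oplus F_2(\theta_2):\ a_1|_\delta=a_2|_\delta\}.
$$
We put $\la a,b\ra_\theta=\la a_1,b_1\ra_{\theta_1}+\la a_2,b_2\ra_{\theta_2}$. Note that
$F(\theta)$ contains $F_1(\theta_1^\circ)\oplus F_2(\theta_2^\circ)$. For $\theta=C$
this gives the required embeddings. Let $t$ be the function $t_\delta$ of $\theta_1$, so
that the one of $\theta_2$ is $-t$.

\smallskip
(P1). The poles of the two summands along $t=0$ cancel. The other facets of $\theta_1$
and $\theta_2$ are the uncut facets of $\theta$ and the halves of the cut ones, so the
remaining poles and residues are as required.

\smallskip
(P2). Over the rational functions, the form is the direct sum of two nondegenerate
forms. Let $b=(b_1,b_2)$ be an element of the dual basis. It pairs polynomially with
$F_i(\theta_i^\circ)$, so $b_i\in F_i(\theta_i)$. For $a\in F(\theta)$, the function
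$\la a,b\ra_\theta$ has no pole along $t=0$, so
$\la a_1|_\delta,\,b_1|_\delta-b_2|_\delta\ra_\delta=0$. Since $a_1|_\delta$ is an
arbitrary element of $L(\delta)$, we get $b\in F(\theta)$.

\smallskip
(P3). The map $F_i(\theta_i)/tF_i(\theta_i)\to L(\delta)$ is a surjection of free
$S_\delta$-modules, so it splits. Hence $F_i(\theta_i)$ has a basis which consists of
lifts $p_i$ of the elements $p$ of a fixed basis of $L(\delta)$, and of a set $Q_i$ of
elements that restrict to zero on $\delta$. It follows that $F(\theta)$ is free with
basis
\begin{equation}\label{basis}
(tp_1,0),\qquad(q_1,0),\qquad(0,q_2),\qquad(p_1,p_2),
\end{equation}
where $q_i\in Q_i$. As $L$ is small, $2\deg p\leq\dim\delta-1=\dim\theta-2$. So all
elements of \eqref{basis} have degree at most $\frac12\dim\theta$.

\smallskip
(P4). The first and last groups in \eqref{basis} cancel in $\chi$, so
$\chi(F(\theta))=\chi(Q_1)+\chi(Q_2)$. We calculate the signature at a point
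$v\in\delta^\circ\subseteq\theta^\circ$. By (P1), pairings on $\theta_i$ with an element
of $Q_i$ are regular at $v$. Let $G$ and $G_i$ be the values at $v$ of the Gram matrices
of the basis of $L(\delta)$ and of $Q_i$. The Gram matrix of \eqref{basis} at $v$ is
$$
\begin{pmatrix}
0&0&0&G\\
0&G_1&0&*\\
0&0&G_2&*\\
G&*&*&*
\end{pmatrix}.
$$
It is invertible by (P2), and its determinant does not depend on the starred blocks.
Scaling these to zero, we see that $G_1$ and $G_2$ are invertible and that the signature
is $\sign G_1+\sign G_2$.

Now move $v$ a small distance $\varepsilon$ into $\theta_i^\circ$, perpendicularly to
$\delta$. At this point, take the Gram matrix of the elements $\sqrt\varepsilon\,p_i$
and $q_i$ of $F_i(\theta_i)$. Its signature is
$\chi(F_i(\theta_i))=\chi(L(\delta))+\chi(Q_i)$. As $\varepsilon\to0$, it tends to the
invertible matrix $G\oplus G_i$. Since $\sign G=\chi(L(\delta))$, we get
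$\sign G_i=\chi(Q_i)$, as needed.
\end{proof}

\begin{lemma}[\cite{Tv}]\label{cuts}
Every cone $C$ can be divided into simplicial cones by finitely many steps, each of
which cuts one of the current pieces by a hyperplane.
\end{lemma}

\begin{proof}
We use induction on $\dim C$, which we may assume is at least three. Pick
$v\in C^\circ$. Take in turn each hyperplane spanned by $v$ and a face of codimension
two, and divide all the pieces that it cuts. These hyperplanes include the side walls
of the pyramids $\RR_{\geq0}v+\rho$ over the facets $\rho$, so each resulting piece lies
in one such pyramid. As all the hyperplanes contain $v$, the piece has the form
$\RR_{\geq0}v+\rho'$ for a cone $\rho'\subseteq\rho$. Divide $\rho'$ by induction and
join each cut with $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
We show by induction on $k$ that every cone of dimension $k$ carries a small polarized
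sheaf. For $k\leq2$ we have \eqref{simplicial}. In general, the induction hypothesis
makes Corollary \ref{positive} available in dimensions less than $k$. Call a polarized
sheaf $F$ on a $k$-dimensional cone \emph{almost small} if $F(0)=\RR$ and $H_\tau(F)=0$
for all nonzero proper faces $\tau$.

Suppose that a $k$-dimensional cone $B$ is cut into $B_1$ and $B_2$, which carry almost
small sheaves $F_1$ and $F_2$. We claim that $B$ carries an almost small sheaf $F$ with
isometric embeddings
\begin{equation}\label{embed}
H_{B_i}(F_i)\hookrightarrow H_B(F).
\end{equation}
Indeed, the restrictions of $F_1$ and $F_2$ to the common facet are small, hence
isometric, so we can glue them by Lemma \ref{glue}. Let $\tau$ be a nonzero proper face
of $B$. The space $H_\tau$ of the glued sheaf is positive, by Corollary \ref{positive}
applied to the cone $\tau$. Since $\dim B/\tau<k$, Lemma \ref{split} removes this space
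without changing the others. Doing so for each $\tau$ proves the claim.

Now let $C$ be any $k$-dimensional cone. Choose $k$ linearly independent facet
inequalities of $C$. They define a simplicial cone $T\supseteq C$ in the span of $C$.
Imposing the other facet inequalities one at a time, we cut $T$ into pieces, one of
which is $C$. By Lemma \ref{cuts}, we can go on cutting until all pieces are simplicial.
Give these pieces the sheaves \eqref{simplicial}, and undo the cuts in reverse order,
using the claim each time. We obtain almost small sheaves $F_C$ on $C$ and $F_T$ on $T$.
Composing the maps \eqref{embed} gives an isometric embedding
$$
H_C(F_C)\hookrightarrow H_T(F_T).
$$
All quotients $T/\tau$ are simplicial, so $H_T(F_T)$ is positive by Corollary
\ref{positive}. Therefore its subspace $H_C(F_C)$ is positive. Lemma \ref{split} with
$\tau=C$ removes it, and what remains is a small polarized sheaf on $C$.
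\end{proof}

\section{Cohomology of the double Koszul complexes}\label{koszul}

In this section we deduce Theorem \ref{main} from Theorem \ref{key} and Lemma
\ref{decompose}. The forms play no further role. We return to complex coefficients and
to the notation of Section \ref{intro}, with $f$ and $g$ nondegenerate.

\begin{lemma}\label{free}
The $S_\theta$-modules $\CC[\theta]$ and $\CC[\theta^\circ]$ are free of finite rank. So
are the $S_\sigma$-modules $\CC[\sigma]_\hbar$ and $\CC[\sigma^\circ]_\hbar$.
\end{lemma}

\begin{proof}
The space $\overline{\CC[\theta]}$ is a quotient of $\overline{\CC[K]}$, so it has
finite dimension. Thus $\CC[\theta]$ and its submodule $\CC[\theta^\circ]$ are finitely
generated over $S_\theta$. They are Cohen-Macaulay of dimension $\dim\theta$, hence
free. The same applies to $\sigma$ when $\hbar=0$. The last term of \eqref{yaction} has
lower degree than the others, so a comparison of leading terms shows that a homogeneous
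basis for $\hbar=0$ is also a basis for $\hbar=1$.
\end{proof}

Let $W$ be a vector space with commuting actions of $N_\CC$ and $M_\CC$. For dual bases
$(n_i)$ and $(m_i)$, denote the operators by $x_i$ and $y_i$ respectively, and assume
that $\sum_ix_iy_i=0$. We write $\cH(W)$ for the cohomology of $W\otimes\Lambda^*N_\CC$
with the differential
$$
\sum_i x_i\otimes\iota_{m_i}+\sum_i y_i\otimes(n_i\wedge),
$$
which does not depend on the bases. Our spaces $W$ will be graded so that the $x_i$ have
degree one and the $y_i$ have degree zero. We place $W_j\otimes\Lambda^pN_\CC$ in
cohomological degree $2j+p$. Short exact sequences of such $W$ then give long exact
sequences for $\cH$.

The basic example is $W=A\otimes B$, where $A$ is a graded free $S_\theta$-module and
$B$ is a free $S_{\theta^*}$-module placed in degree zero. Choose the bases so that
$m_1,\ldots,m_k$ span $\CC\theta$. Then $n_{k+1},\ldots,n_r$ span $\CC\theta^*$, and the
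only operators that act are $x_1,\ldots,x_k$ and $y_{k+1},\ldots,y_r$. The complex is
the tensor product of the Koszul chain complex of $A$ and the Koszul cochain complex of
$B$. Therefore
\begin{equation}\label{basic}
\cH(A\otimes B)=\overline A\otimes\overline B\otimes\Lambda^{\dim\theta^*}(\CC\theta^*),
\end{equation}
naturally in $A$ and $B$. The part of $\overline A$ of degree $j$ contributes in
cohomological degree $2j+r-\dim\theta$.

\begin{theorem}\label{main}
Let $f$ and $g$ be nondegenerate and $\hbar\in\{0,1\}$. There is a natural graded
isomorphism
$$
H(V,d_\hbar)\cong\bigoplus_{\{0\}\subseteq\theta\subseteq K}
R_1(f,\theta)\otimes R_1^\hbar(g,\theta^*)\otimes\Lambda^{\dim\theta^*}(\CC\theta^*).
$$
More precisely, the left side is spanned by the classes of the cocycles
\begin{equation}\label{cocycles}
a\otimes b\otimes\omega,\qquad a\in\CC[\theta^\circ],\quad
b\in\CC[(\theta^*)^\circ],\quad\omega\in\Lambda^{\dim\theta^*}(\CC\theta^*),
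\end{equation}
and the isomorphism sends such a class to $\bar a\otimes\bar b\otimes\omega$.
\end{theorem}

\begin{proof}
For $n\in K^\dual$ put $\theta_n=K\cap n^\perp$. Then $n\in\theta^*$ if and only if
$\theta\subseteq\theta_n$, and $n\in(\theta^*)^\circ$ if and only if $\theta=\theta_n$.
For a pure sheaf $F$ on $K$, consider
$$
W(F)=\bigoplus_{n\in K^\dual\cap N}F(\theta_n)\,[n].
$$
Its grading and the action of $N_\CC$ come from $F$, and $y\in M_\CC$ acts by
$$
y\,(a[n])=\sum_{n'\in\Delta^\dual}g(n')(y\cdot n')\,a|_{\theta_{n+n'}}[n+n']
+\hbar\,(y\cdot n)\,a[n].
$$
All these operators commute. We have $\sum_ix_iy_i=0$, because $n'$ vanishes on
$\theta_{n+n'}$ and $n$ vanishes on $\theta_n$.

The case of interest is $F(\theta)=\CC[\theta]$, where restriction to a face deletes the
monomials outside it. This sheaf is pure by Lemma \ref{free}, and
$F(\theta^\circ)=\CC[\theta^\circ]$. The complex $W(F)\otimes\Lambda^*N_\CC$ is then
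$(V,d_\hbar)$.

For any $F$ there are maps, compatible with the operators,
$$
\bigoplus_\theta F(\theta^\circ)\otimes\CC[(\theta^*)^\circ]_\hbar
\ \stackrel{\alpha}{\longrightarrow}\ W(F)\ \stackrel{\beta}{\longrightarrow}\
\bigoplus_\theta F(\theta)\otimes\CC[\theta^*]_\hbar .
$$
The component $\alpha_\theta$ sends $a\otimes[n]$ to $a[n]$. The component
$\beta_\theta$ sends $a[n]$ to $a|_\theta\otimes[n]$ if $n\in\theta^*$, and to zero
otherwise. The composition $\beta\alpha$ is the direct sum of the inclusions. In the case
of interest, \eqref{basic} shows that the image of $\cH(\beta\alpha)$ is the right side
of the theorem. So it is enough to prove that
\begin{equation}\label{goal}
\cH(\alpha)\text{ is surjective and }\cH(\beta)\text{ is injective.}
\end{equation}
This property is preserved by direct sums and shifts of $F$. By Theorem \ref{key} and
Lemma \ref{decompose}, we may assume that $F=L_\tau$. Put $W=W(L_\tau)$ and
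$c=r-\dim\tau$.

Filter $W$ by the submodules spanned by the terms with $\dim\theta_n\leq k$. The
successive quotients are
$$
\bigoplus_{\dim\theta=k}L_\tau(\theta)\otimes\CC[(\theta^*)^\circ]_\hbar .
$$
The first nonzero one is the term $\theta=\tau$, which is included in $W$ by
$\alpha_\tau$. Its cohomology is in degree $c$. By \eqref{basic} and \eqref{bounds}, the
other terms have cohomology in degrees less than
$(\dim\theta-\dim\tau)+r-\dim\theta=c$. Hence $\cH(W)$ vanishes above degree $c$, and
$\cH(\alpha_\tau)$ is surjective in degree $c$.

Next, filter $W$ by the submodules spanned by those $a[n]$ for which $a$ restricts to
zero on all faces of $\theta_n$ of dimension less than $k$. Since compatible families
extend, restriction to the faces of dimension $k$ identifies the successive quotients
with
$$
\bigoplus_{\dim\theta=k}L_\tau(\theta^\circ)\otimes\CC[\theta^*]_\hbar .
$$
This time the term $\theta=\tau$ is the quotient of $W$ given by $\beta_\tau$. Its
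cohomology is again in degree $c$. By \eqref{basic} and \eqref{bounds}, the other terms
have cohomology in degrees greater than $c$. Hence $\cH(W)$ vanishes below degree $c$,
and $\cH(\beta_\tau)$ is injective in degree $c$.

Thus $\cH(W)$ is concentrated in degree $c$, and \eqref{goal} follows.
\end{proof}

\section{The flat connection and the GKZ hypergeometric system}\label{gkz}

In this section $\hbar=1$, the function $f$ is fixed, and $g$ varies in the set
$U\subseteq\CC^{\Delta^\dual}$ of nondegenerate functions. This set is Zariski open,
since nondegeneracy means that the logarithmic derivatives of $g$ have no common zero on
${\rm Proj}\,\CC[K^\dual]$.

\begin{theorem}\label{flat}
Let $f$ be nondegenerate. As $g$ runs over the nondegenerate functions, the spaces
$H_B(X_f,X_g^\dual)$ form a vector bundle, on which the operators
$\partial/\partial g(n)+[n]$, $n\in\Delta^\dual$, induce a flat connection.
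\end{theorem}

\begin{proof}
Fix a face $\sigma$ of $K^\dual$. Formula \eqref{yaction} defines an action of $M_\CC$
on $\cO_U\otimes\CC[\sigma^\circ]$ and on $\cO_U\otimes\CC[\sigma]$. Let $\cE^\circ$ and
$\cE$ be the quotients by this action. Their fibers at $g$ are
$\overline{\CC[\sigma^\circ]_1}$ and $\overline{\CC[\sigma]_1}$.

These sheaves are coherent. Indeed, by Lemma \ref{free}, the Hilbert series of
$\overline{\CC[\sigma^\circ]_0}$ and $\overline{\CC[\sigma]_0}$ are polynomials that do
not depend on $g\in U$. Let $k$ bound their degrees. By Nakayama's lemma, a monomial of
degree $j>k$ is locally on $U$ of the form $\sum_iy_ib_i$ for the action with $\hbar=0$,
with $b_i$ of degree $j-1$. For $\hbar=1$ it is therefore congruent to terms of lower
degree. So the monomials of degree at most $k$ generate $\cE^\circ$ and $\cE$.

Put $\nabla_n=\partial/\partial g(n)+[n]$, where $[n]$ acts by multiplication if
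$n\in\sigma$ and by zero otherwise. The $\nabla_n$ commute with each other. They also
commute with each $y\in M_\CC$, because
$$
\big[\partial/\partial g(n),\,y\big]=(y\cdot n)[n],\qquad
\big[[n],\,y\big]=-(y\cdot n)[n].
$$
Thus $\cE^\circ\to\cE$ is a morphism of coherent sheaves with flat connections. Its
target and its cokernel are then locally free. So its image is a subbundle of $\cE$,
preserved by the connection, with fibers $R_1^\hbar(g,\sigma)$.

Theorem \ref{main} now makes the spaces $H_B(X_f,X_g^\dual)$ into a bundle with a flat
connection. This bundle is generated by the classes of the cocycles \eqref{cocycles},
which do not depend on $g$. On these, $\nabla_n$ is multiplication by $[n]$ in $V$: for
$n\notin\theta^*$ both give zero. So the connection is the one induced by the stated
operators, and it involves no choices.
\end{proof}

\begin{remark}
A local analytic flat section $\varphi$ of the dual of $\cE$ amounts to a collection of
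functions $\Phi_c=\varphi([c])$, $c\in\sigma\cap N$, which depend only on the $g(n)$ with
$n\in\sigma$ and satisfy
$$
\frac{\partial\Phi_c}{\partial g(n)}=\Phi_{c+n},\qquad
\sum_{n\in\Delta^\dual\cap\sigma}(y\cdot n)\,g(n)\frac{\partial\Phi_c}{\partial g(n)}
+(y\cdot c)\,\Phi_c=0 .
$$
This is the better-behaved GKZ system of \cite{BH} with parameter zero. The flat
sections of the dual of $R_1^\hbar(g,\sigma)$ are the restrictions of its solutions to
$c\in\sigma^\circ$. Our connection is therefore the same as the one in \cite{B}.
\end{remark}

\section{Concluding remarks and open questions}\label{last}

For a small sheaf $L$ and $\theta\neq0$, the degree bounds force
$\overline{L(\theta)}=\overline{L(\partial\theta)}$. So $L$ is indeed the minimal sheaf
of \cite{BBFK,BL}. The acyclicity theorem for nonrational dual cones
\cite[Theorem 2.1]{B} uses hard Lefschetz only through these bounds, so it too becomes
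elementary. We have not proved the hard Lefschetz theorem itself. Can the argument of
Section \ref{inter} be refined to give the Hodge-Riemann relations in all degrees?

Borisov also constructs products on the stringy cohomology spaces, for strongly
nondegenerate $f$ and $g$, by means of vertex algebras \cite[Section 5]{B}. That is a
separate result, which we have not revisited. His question of describing the products
by commutative algebra amounts to finding a formula for the product of two classes
\eqref{cocycles}.

\begin{thebibliography}{99}

\bibitem{BBFK} G. Barthel, J.-P. Brasselet, K.-H. Fieseler, L. Kaup,
\emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. 54 (2002), 1--41.

\bibitem{BBFK2} G. Barthel, J.-P. Brasselet, K.-H. Fieseler, L. Kaup,
\emph{Combinatorial duality and intersection product: a direct approach},
arXiv:math/0309352.

\bibitem{BBFK3} G. Barthel, J.-P. Brasselet, K.-H. Fieseler, L. Kaup,
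\emph{Hodge-Riemann relations for polytopes: a geometric approach}, arXiv:math/0602411.

\bibitem{BB} V. Batyrev, L. Borisov, \emph{Mirror duality and string-theoretic Hodge
numbers}, Invent. Math. 126 (1996), 183--203.

\bibitem{BD} V. Batyrev, D. Dais, \emph{Strong McKay correspondence, string-theoretic
Hodge numbers and mirror symmetry}, Topology 35 (1996), 901--929.

\bibitem{B} L. Borisov, \emph{On stringy cohomology spaces}, Duke Math. J. 163 (2014),
1105--1126; arXiv:1205.5463.

\bibitem{BH} L. Borisov, R. P. Horja, \emph{On the better behaved version of the GKZ
hypergeometric system}, Math. Ann. 357 (2013), 585--603.

\bibitem{BM} L. Borisov, A. Mavlyutov, \emph{String cohomology of Calabi-Yau
hypersurfaces via mirror symmetry}, Adv. Math. 180 (2003), 355--390.

\bibitem{Braden} T. Braden, \emph{Remarks on the combinatorial intersection cohomology
of fans}, arXiv:math/0511488.

\bibitem{BL} P. Bressler, V. Lunts, \emph{Intersection cohomology on nonrational
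polytopes}, Compositio Math. 135 (2003), 245--278.

\bibitem{BL2} P. Bressler, V. Lunts, \emph{Hard Lefschetz theorem and Hodge-Riemann
relations for intersection cohomology of nonrational polytopes}, arXiv:math/0302236.

\bibitem{Brion} M. Brion, \emph{The structure of the polytope algebra}, Tohoku Math. J.
49 (1997), 1--32.

\bibitem{BrH} W. Bruns, J. Herzog, \emph{Cohen-Macaulay rings}, revised edition,
Cambridge University Press, 1998.

\bibitem{dCM} M. A. de Cataldo, L. Migliorini, \emph{The hard Lefschetz theorem and the
topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 759--772.

\bibitem{Karu} K. Karu, \emph{Hard Lefschetz theorem for nonrational polytopes}, Invent.
Math. 157 (2004), 419--447.

\bibitem{Katz} N. Katz, \emph{Nilpotent connections and the monodromy theorem:
applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem{LR} N. C. Leung, V. Reiner, \emph{The signature of a toric variety},
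arXiv:math/0111064.

\bibitem{McM} P. McMullen, \emph{On simple polytopes}, Invent. Math. 113 (1993),
419--444.

\bibitem{Panov} T. Panov, \emph{Hirzebruch genera of manifolds with torus action}, Izv.
Math. 65 (2001), 543--556.

\bibitem{Tv} H. Tverberg, \emph{How to cut a convex polytope into simplices}, Geom.
Dedicata 3 (1974), 239--240.

\bibitem{Wang} H. Wang, \emph{Stringy irregular Hodge numbers for non-simplicial toric
Landau-Ginzburg data}, arXiv:2609.29579.

\bibitem{Bruhat} \emph{Chow rings and Hodge theory of Bruhat intervals}, preprint,
arXiv:2612.10756.

\bibitem{Links} \emph{Of links and rings}, preprint, arXiv:2612.37506.

\bibitem{SigFans} \emph{Signatures of complete fans}, preprint, arXiv:2612.44132.

\end{thebibliography}

\end{document}
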